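\documentclass[]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Thomae's Derivative Formulae of All Orders for Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

In 1870 Thomae \cite{T} published two formulae for the theta functions of a hyper-elliptic curve. The first one evaluates the non-vanishing even theta constants, as the square root of a period determinant times a radical expression in the branch points. The second one evaluates the gradients at the non-singular odd characteristics. It contains one more factor, which is an $a$-period of an explicit holomorphic differential.

The first formula has been extended to cyclic covers of $\mathbb{CP}^{1}$ in \cite{BR}, \cite{N1}, \cite{EG}, and \cite{Ko}, and to Abelian covers in \cite{KZ}. Its numerical constant was found for cyclic triple covers in \cite{MT}. On more general curves, \cite{SB} and \cite{Ce} give algebraic expressions for quotients of theta constants.

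Less is known about the second formula. Enolski, Kopeliovich, and Zemel \cite{EKZ} proved an analogue for the trigonal curves $w^{3}=\prod_{i=1}^{3q-1}(z-\lambda_{i})$. It gives the first derivatives, up to a constant $\alpha$ that they do not evaluate, at those smooth points of the theta divisor that come from the branch points. Bernatska \cite{Be} then found the lowest non-vanishing derivatives at all the half-periods of a hyper-elliptic curve. For an arbitrary curve, Nakayashiki \cite{N3} identified the initial term of the theta function at any point of the theta divisor, up to a factor that is itself a theta derivative.

The formulae of \cite{T}, \cite{EKZ}, and \cite{Be} thus restrict the curve, the characteristic, and the order of the derivative. In this paper we remove all three restrictions, and we evaluate the constant. Every compact Riemann surface $X$ of genus $g\geq1$ has a nodal plane model $F(z,w)=w^{n}-z^{s}+\ldots=0$, and every characteristic $e$ comes from a positive divisor $\Xi$. Theorem \ref{main} states that for every $k\geq0$ we have
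\begin{multline*}
\frac{\partial^{k}\theta[e]}{\partial\zeta_{j_{1}}\cdots\partial\zeta_{j_{k}}}(0,\tau)=\epsilon\bigg(\frac{\det C}{(2\pi)^{g}}\bigg)^{1/2}\bigg(\frac{\Delta(F)}{L(\Xi)}\bigg)^{1/8}\times \\ \times\oint_{a_{j_{1}}}\!\!\cdots\oint_{a_{j_{k}}}\mathcal{D}_{\Xi}(P_{1},\ldots,P_{k})\prod_{a=1}^{k}\frac{\mathrm{d}z}{F_{w}}(P_{a}).
\end{multline*}
Here $C$ is a matrix of $a$-periods, $\Delta(F)$ is an explicit multiple of the product of the non-zero critical values of $F$, and $L(\Xi)$ is a product of leading coefficients of one function attached to $\Xi$. The integrand $\mathcal{D}_{\Xi}$ is an explicit determinant of rational functions. The phase $\epsilon$ is the same for all the derivatives. When $e$ is rational, $\epsilon$ is a root of unity and everything on the right hand side except $\pi$ and the periods is algebraic.

For the curves $w^{n}=\prod_{i=1}^{s}(z-\lambda_{i})$ with $\gcd(n,s)=1$, and for characteristics coming from the branch points, we also obtain the entire Taylor series in closed form (Theorem \ref{series}). It is a sum of Schur functions over the partitions with a given $n$-core. In the setting of \cite{EKZ} we find that $\alpha=3^{-g/8}(2\pi)^{-g/2}$, we correct a factor of 2 in one of the two formulae there, and we show that the second derivatives are given by B\'{e}zoutians.

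Several of our tools are known. Apart from its constant, the addition formula in Theorem \ref{addition} is a form of those of Klein and Fay (see Proposition 2.16 of \cite{F}, and \cite{N2} for smooth $(n,s)$-curves). For smooth $(n,s)$-curves, the appearance of the eighth root of the discriminant in the constant was proposed by Buchstaber and Leykin (see \cite{BL}), and \cite{EGOY} proves it in genus at most 3, up to a numerical factor. Evaluating such constants by degeneration goes back to Thomae, and is used in \cite{F}, \cite{EG}, and \cite{MT}. Extracting theta derivatives from confluent addition formulae is an idea of \cite{F}, and related determinantal expressions appear in \cite{BE} and \cite{D}. Expansions of theta functions in Schur functions come from Sato's theory, as in \cite{EH} and \cite{N3}.

\smallskip

There are four sections. Section \ref{Models} introduces the plane models and states the formula. Section \ref{Constant} proves the addition formula with its exact constant, and Section \ref{General} deduces the derivative formula from it. Section \ref{Cyclic} treats the cyclic and the trigonal curves.

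\section{Plane Models and the Statement of the Formula \label{Models}}

Let $n,s\geq2$ be co-prime, set $p=\frac{(n-1)(s-1)}{2}$, and consider a polynomial
\begin{equation}
F(z,w)=w^{n}-z^{s}+\sum_{ni+sj<ns}c_{ij}z^{i}w^{j}. \label{curve}
\end{equation}
We assume that the only singularities of the affine curve $F=0$ are nodes $N_{1},\ldots,N_{\nu}$, where $\nu=0$ is allowed. The associated compact Riemann surface $X$ has genus $g=p-\nu$. It has one point $P_{\infty}$ at infinity and two points $N_{i}^{\pm}$ over each node. We write $\mathcal{N}=\sum_{i}(N_{i}^{+}+N_{i}^{-})$, and we let $X'$ be the complement in $X$ of $P_{\infty}$ and the points $N_{i}^{\pm}$.

\begin{lem}
Let $X$ be any compact Riemann surface, $P_{\infty} \in X$ a point, and $S \subseteq X\setminus\{P_{\infty}\}$ a finite set. Then $(X,P_{\infty})$ has such a model, with $S \subseteq X'$. \label{model}
\end{lem}

\begin{proof}
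Take $n\geq2g+3$ and $s=n+1$, and let $(z,w)$ vary in $H^{0}(nP_{\infty}) \times H^{0}(sP_{\infty})$. By Riemann--Roch, every positive divisor of degree at most 4 imposes independent conditions on both spaces. Consider the following conditions on the map $(z,w):X\setminus\{P_{\infty}\}\to\mathbb{C}^{2}$: its derivative vanishes at a point; it identifies three points; it identifies two points at which its derivatives are linearly dependent; it identifies a point of $S$ with another point. For given points these have codimensions 2, 4, 3, and 2, while the points depend on 1, 3, 2, and 1 parameters. Hence a general pair satisfies none of them. As $\gcd(n,s)=1$, the functions $z$ and $w$ generate $\mathbb{C}(X)$. Finally, $w$ is integral over $\mathbb{C}[z]$, and after a rescaling its conjugates are asymptotic to the branches of $z^{s/n}$. Its minimal polynomial is therefore as in Equation \eqref{curve}.
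\end{proof}

Put
\[\omega=\frac{\mathrm{d}z}{F_{w}},\qquad D=F_{w}\frac{\partial}{\partial z}-F_{z}\frac{\partial}{\partial w},\qquad H_{i}=(F_{zw}^{2}-F_{zz}F_{ww})(N_{i}),\]
so that $\mathrm{d}\phi=(D\phi)\omega$ for every function $\phi$. We fix a \emph{normalized coordinate} around each point of $X$, as follows. At a point of $X'$ it is the coordinate $x$ with $\mathrm{d}x=\omega$. At $P_{\infty}$ it is the coordinate $t$ with $z=t^{-n}$ and $w=t^{-s}\big(1+O(t)\big)$. Near a node we write $F=x^{+}x^{-}$ by the Morse lemma, and use $x^{\pm}$ at $N_{i}^{\pm}$. The differential $\omega$ has neither zeros nor poles in $X'$, and it equals $-t^{2p-2}\big(1+O(t)\big)\mathrm{d}t$ at $P_{\infty}$. At $N_{i}^{\pm}$ it has simple poles, with residues $\pm r_{i}$ satisfying $r_{i}^{2}=1/H_{i}$.

Let $\phi_{1},\phi_{2},\ldots$ be the monomials $z^{i}w^{j}$ with $j<n$, ordered by their pole orders $ni+sj$. The semigroup generated by $n$ and $s$ has $p$ gaps, the largest of which is $2p-1$. Hence the pole order of $\phi_{l}$ is at most $2p-2$ if $l \leq p$, and is $l+p-1$ if $l>p$. For $M \geq p$, the monomials $\phi_{1},\ldots,\phi_{M}$ form a basis for those elements of $H^{0}\big((M+p-1)P_{\infty}\big)$ that take equal values at $N_{i}^{+}$ and $N_{i}^{-}$ for every $i$. We also need the kernel
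\[G(P,R)=\frac{F\big(z(R),w(P)\big)-F\big(z(R),w(R)\big)}{\big(z(P)-z(R)\big)\big(w(P)-w(R)\big)}.\]
For general $R$, its only poles as a function of $P$ are $R$ and $P_{\infty}$. With $\xi=\int_{R}^{P}\omega$, its expansions at these points are
\begin{equation}
G(P,R)=\tfrac{1}{\xi}-\tfrac{1}{2}F_{zw}(R)+O(\xi)\qquad\mathrm{and}\qquad G(P,R)=t^{1-2p}\big(1+O(t)\big). \label{Gexp}
\end{equation}
For the first one, write $G$ as the quotient of $F_{w}-\frac{1}{2}F_{z}F_{ww}\xi+O(\xi^{2})$ by $z(P)-z(R)=F_{w}\xi+\frac{1}{2}(F_{w}F_{zw}-F_{z}F_{ww})\xi^{2}+O(\xi^{3})$. For the second one, the dominant term is $w(P)^{n-1}/z(P)$.

The monomials $z^{i}w^{j}$ with $i \leq s-2$ and $j \leq n-2$ form a basis for $\mathbb{C}[z,w]/(F_{z},F_{w})$. Thus $F$ has $2p$ critical points in $\mathbb{C}^{2}$, counted with multiplicities, and the symmetric polynomials in its critical values are polynomials in the $c_{ij}$. We define
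\[\Delta(F)=(-1)^{p}n^{n(s-1)}s^{s(n-1)}\prod_{\mathrm{d}F(Y)=0,\ F(Y)\neq0}F(Y),\]
again with multiplicities. For $F=w^{2}-z^{3}-az-b$ with $\nu=0$, this is the usual discriminant $-16(4a^{3}+27b^{2})$.

\smallskip

Fix a canonical homology basis $\{a_{j},b_{j}\}_{j=1}^{g}$, with normalized differentials $v_{j}$ and period matrix $\tau$. Let $C$ be the $p \times p$ matrix with entries
\[C_{lj}=\oint_{a_{j}}\phi_{l}\omega\quad(1 \leq j \leq g),\qquad C_{l,g+i}=\frac{\phi_{l}(N_{i})}{H_{i}}\quad(1 \leq i\leq\nu).\]
It is invertible, since a combination of $\phi_{1}\omega,\ldots,\phi_{p}\omega$ without residues is holomorphic. With $\mathbf{e}(y)=e^{2\pi\imath y}$, the theta function with the real characteristic $e=\big[{\varepsilon \atop \delta}\big]$ is
\[\theta[e](\zeta,\tau)=\sum_{\mu\in\mathbb{Z}^{g}+\varepsilon/2}\mathbf{e}\big[\tfrac{1}{2}\mu^{t}\tau\mu+\mu^{t}\big(\zeta+\tfrac{\delta}{2}\big)\big].\]
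We identify $e$ with the vector $\frac{1}{2}(\tau\varepsilon+\delta)$, and usually omit $\tau$ from the notation. Let $u$ be the Abel--Jacobi map and $K$ the vector of Riemann constants, both with base point $P_{\infty}$. We use Riemann's theorems on the zeros of $\theta$ as they appear in Chapter VI of \cite{FK}.

Let $\Xi\geq0$ be a divisor of degree $m$ supported in $X'$, and let $e$ be a characteristic representing $u(\Xi)+K \in J(X)$. Every characteristic arises in this way with $m=2g$, even from a reduced $\Xi$, because complete linear systems of degree $2g$ have no base points. Put
\[M=m+\nu\qquad\mathrm{and}\qquad A_{\Xi}=\Xi+\tfrac{1}{2}\mathcal{N}-MP_{\infty}.\]
Up to a scalar, there is a unique multiplicative function $h$ with divisor $2A_{\Xi}$ and with multipliers of absolute value 1. We shall see in Lemma \ref{shift} that its multipliers along $a_{j}$ and $b_{j}$ are $\mathbf{e}(-\varepsilon_{j})$ and $\mathbf{e}(\delta_{j})$. In particular, if $r\varepsilon$ and $r\delta$ are integral for some $r\in\mathbb{N}$, then $h^{r}$ is a polynomial in $z$ and $w$. Let $\ell_{P}$ be the leading coefficient of (a branch of) $h$ at $P$ in the normalized coordinate, and define
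\begin{equation}
L(\Xi)=(-1)^{\nu}\prod_{P \in X}\ell_{P}^{\mathrm{ord}_{P}h},\qquad\Gamma=\epsilon\,\mathbf{e}\big(\tfrac{\varepsilon^{t}\delta}{8}\big)\bigg(\frac{\det C}{(2\pi)^{g}}\bigg)^{1/2}\bigg(\frac{\Delta(F)}{L(\Xi)}\bigg)^{1/8}, \label{Gamma}
\end{equation}
where $\epsilon$ is a phase to be specified. The number $L(\Xi)$ depends neither on the scalar in $h$ nor on the choice of the coordinates $x^{\pm}$.

It remains to define the determinant. Assume first that $m \geq g$. Given general points $P_{1},\ldots,P_{k}$, consider the row vector
\[V(P)=\big(\phi_{1}(P),\ldots,\phi_{M}(P),G(P,P_{1}),\ldots,G(P,P_{k})\big).\]
Then $\mathcal{D}_{\Xi}(P_{1},\ldots,P_{k})$ is the determinant of size $M+k$ whose rows are, in this order:
\begin{enumerate}
\item $V(N_{i})$, for $1 \leq i\leq\nu$;
\item $\frac{1}{d!}(D^{d}V)(Q)$, for each point $Q$ of $\Xi$ and each $d\geq0$ smaller than its multiplicity;
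\item $V(P_{a})$, for $1 \leq a \leq k$, with $G(P_{a},P_{a})$ replaced by $-\frac{1}{2}\big(F_{zw}+\frac{Dh}{h}\big)(P_{a})$.
\end{enumerate}
If $m=g-1$, we use the monomials $\phi_{1},\ldots,\phi_{p}$ instead, and we add $(0,\ldots,0,1,\ldots,1)$, with $p$ zeros and $k$ ones, as the first row.

\begin{thm}
Assume that $g\geq1$ and $m \geq g-1$. There is a number $\epsilon$, with $\epsilon^{8}$ in the group of multipliers of $h$, such that for every $k\geq0$ and all indices $1 \leq j_{1},\ldots,j_{k} \leq g$ we have
\[\frac{\partial^{k}\theta[e]}{\partial\zeta_{j_{1}}\cdots\partial\zeta_{j_{k}}}(0,\tau)=\Gamma\oint_{a_{j_{1}}}\!\!\cdots\oint_{a_{j_{k}}}\mathcal{D}_{\Xi}(P_{1},\ldots,P_{k})\,\omega(P_{1})\cdots\omega(P_{k}).\]
The integrand is holomorphic on $X^{k}$ outside the diagonals, and the $k$ cycles are to be represented by pairwise disjoint loops. \label{main}
\end{thm}

If $r\varepsilon$ and $r\delta$ are integral then $\epsilon^{8r}=1$. In every case the ambiguity in $\epsilon$ is just that of the radicals in Equation \eqref{Gamma}.

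\section{An Addition Formula and its Constant \label{Constant}}

Cut $X$ along the homology basis, avoiding the points under consideration, and evaluate $u$ and the prime form $E$ on the resulting simply connected domain. We recall the following facts from Chapter II of \cite{F}. The form $E(P,R)$ is anti-symmetric, has weight $-\frac{1}{2}$ in each variable, and vanishes only on the diagonal. There it equals $\xi+O(\xi^{3})$, where $\xi=x(P)-x(R)$ in any local coordinate $x$. Up to signs that do not depend on $R$, it is unchanged when $P$ goes around $a_{j}$, and it is multiplied by $\mathbf{e}\big(-\frac{\tau_{jj}}{2}-u_{j}(P-R)\big)$ when $P$ goes around $b_{j}$.

Unless stated otherwise, we evaluate $E$ in the normalized coordinates. For a formal sum $A=\sum_{P}\alpha_{P}P$ of degree 0, with all the $2\alpha_{P}$ integral, we set
\[[A]=\prod_{\{P,R\},\ P \neq R}E(P,R)^{\alpha_{P}\alpha_{R}}.\]
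This expression has weight $\alpha_{P}^{2}/2$ at $P$, and its eighth power is well-defined. We write $y \doteq y'$ when $y^{8}=y'^{8}$, and we put
\[\kappa=\bigg(\frac{\det C}{(2\pi)^{g}}\bigg)^{1/2}\Delta(F)^{1/8}.\]
In this section we allow $g=0$, in which case the theta function is 1.

\begin{thm}
There is an integral characteristic $\eta$, with $\eta+\frac{1}{2}u(\mathcal{N})=K$ in $J(X)$, for which the following holds. Take $m \geq g$, $k\geq0$, and general points $Z_{1},\ldots,Z_{m+k},R_{1},\ldots,R_{k}$ of $X'$, and set
\[M=m+\nu,\qquad A=\sum_{a}Z_{a}-\sum_{b}R_{b}+\tfrac{1}{2}\mathcal{N}-MP_{\infty}.\]
Let $\mathcal{W}$ be the determinant of the values of $\phi_{1},\ldots,\phi_{M},G(\cdot,R_{1}),\ldots,G(\cdot,R_{k})$ at the points $N_{1},\ldots,N_{\nu},Z_{1},\ldots,Z_{m+k}$. Then
\begin{equation}
\Psi(A):=\theta[\eta]\big(u(A)\big)\,[A]\doteq\kappa\,\mathcal{W}. \label{add}
\end{equation} \label{addition}
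\end{thm}

We first prove this up to a factor depending on $F$, for smooth and then for nodal curves.

\begin{lem}
If $\nu=0$, then Theorem \ref{addition} holds with Equation \eqref{add} replaced by $\Psi(A)^{8}=\Phi(F)\kappa^{8}\mathcal{W}^{8}$. Here $\Phi(F)\neq0$ is independent of $m$, $k$, the points, and the homology basis, and it is holomorphic in the $c_{ij}$. \label{smooth}
\end{lem}

\begin{proof}
Since $(2g-2)P_{\infty}$ is canonical, $K$ is a half-period, and we let $\eta$ be its characteristic. Fix general values for all the points except $Z_{1}$. As $m \geq g$, the function $\theta[\eta]\big(u(A)\big)$ of $Z_{1}$ does not vanish identically. By the theorems of Riemann and Abel, its divisor $\mathcal{E}$ is non-special of degree $g$, and
\[\mathcal{E}+\sum_{a>1}Z_{a}-\sum_{b}R_{b}-(m+g-1)P_{\infty}\]
is principal. The multipliers of $\theta[\eta]^{2}$ and $[A]^{2}$ cancel, so that $\Psi(A)^{2}$ is a meromorphic function of $Z_{1}$. Its divisor is twice the displayed one, where the order at $P_{\infty}$ comes from $E(Z_{1},P_{\infty})^{-2m}\mathrm{d}t/\omega$.

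The determinant $\mathcal{W}$ is not identically zero, as its columns are linearly independent functions. As a function of $Z_{1}$ it vanishes at the other $Z_{a}$, and by Equation \eqref{Gexp} its poles are bounded by $\sum_{b}R_{b}+(m+g-1)P_{\infty}$. Since $\mathcal{E}$ is non-special, $\mathcal{W}$ has precisely the displayed divisor. Thus $\Psi(A)^{8}/\mathcal{W}^{8}$ is independent of $Z_{1}$, and by symmetry of all the $Z_{a}$.

If $k>0$, let $Z_{1} \to R_{k}$. Both $\Psi(A)$ and $\mathcal{W}$ have simple poles, whose leading coefficients are, up to $\doteq$, the same expressions for $(m,k-1)$. If $k=0$ and $m>g$, let $Z_{1} \to P_{\infty}$. Both then have poles of order $m+g-1$, whose leading coefficients are the expressions for $(m-1,0)$. The quotient therefore always equals its value for $(g,0)$, which is a non-zero constant.

Next, put all the points in a small disc around $P_{\infty}$, and change the homology basis. This multiplies $\det C$ by some number $J$. By the theta transformation formula (Chapters II and V of \cite{I}), there is a quadratic form $Q$ such that $\theta[\eta]\big(u(A)\big)$ is multiplied by $J^{1/2}\exp Q\big(u(A)\big)$ and by an eighth root of unity. Applied to an odd characteristic, the same formula shows that $E(P,R)$ is multiplied by $\pm\exp Q\big(u(P-R)\big)$. As $\deg A=0$ we have
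\[Q\big(u(A)\big)+\sum_{\{P,R\}}\alpha_{P}\alpha_{R}Q\big(u(P-R)\big)=0,\]
so that $\Phi(F)$ does not change. All the quantities involved vary holomorphically with the $c_{ij}$, and hence so does $\Phi$.
\end{proof}

\begin{lem}
If $\nu>0$, then the limit $\Phi(F):=\lim_{c\to0}\Phi(F-c)$ exists and is non-zero, and Theorem \ref{addition} holds with Equation \eqref{add} replaced by $\Psi(A)^{8}=\Phi(F)\kappa^{8}\mathcal{W}^{8}$. \label{nodal}
\end{lem}

\begin{proof}
For small $c\neq0$ the curve $X_{c}$ defined by $F=c$ is smooth of genus $p$, and near $N_{i}$ it is the neck $x^{+}x^{-}=c$. Let $0\leq\arg c\leq2\pi$. We complete the homology basis of $X$ to one of $X_{c}$ by small positive circles $a_{g+i}$ around the $N_{i}^{+}$, and by disjoint cycles $b_{g+i}$ that run from $N_{i}^{-}$ to $N_{i}^{+}$ in the cut surface and close up through the necks. The period of $\phi_{l}\omega$ along $a_{g+i}$ tends to $2\pi\imath r_{i}\phi_{l}(N_{i})$, and $\Delta(F-c)/(-c)^{\nu}$ tends to $\Delta(F)$. Hence
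\begin{equation}
\kappa(F-c)^{8}/(-c)^{\nu}\longrightarrow\kappa(F)^{8}\prod_{i}r_{i}^{-4}. \label{kappalim}
\end{equation}

We use the leading terms of the degeneration formulae from Chapter III of \cite{F}. Locally uniformly away from the nodes, the prime form of $X_{c}$ and its differentials $v_{1},\ldots,v_{g}$ tend to those of $X$, while $2\pi\imath v_{g+i}$ tends to $\mathrm{d}\log\big(E(\cdot,N_{i}^{+})/E(\cdot,N_{i}^{-})\big)$. The period matrix converges once $\frac{\log c}{2\pi\imath}$ is subtracted from its last $\nu$ diagonal entries. Its upper left block tends to $\tau$, and for $j \leq g$ and $i \neq i'$ we have
\begin{gather*}
\tau_{j,g+i} \to u_{j}(N_{i}^{+}-N_{i}^{-}),\qquad\frac{\mathbf{e}(\tau_{g+i,g+i})}{-c}\to\frac{1}{E(N_{i}^{+},N_{i}^{-})^{2}}, \\ \mathbf{e}(\tau_{g+i,g+i'})\to\frac{E(N_{i}^{+},N_{i'}^{+})E(N_{i}^{-},N_{i'}^{-})}{E(N_{i}^{+},N_{i'}^{-})E(N_{i}^{-},N_{i'}^{+})}.
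\end{gather*}
(In our family these limits can be seen directly. The matrix $C$ of $X_{c}$ is holomorphic and invertible at $c=0$. Hence the normalized differentials of the first kind are holomorphic in $c$, and so are those of the third kind, which are built from $G$ and determine $E^{2}$. In a neck we have $v_{j}=\psi(x^{+},x^{-})\mathrm{d}x^{+}/x^{+}$ with $\psi$ holomorphic. Replacing $\psi$ by $\psi(x^{+},0)$ where $|x^{+}|\geq|c|^{1/2}$, and by $\psi(0,x^{-})$ on the other half, changes the $b$-periods by $O(|c|^{1/2})$.)

Apply Lemma \ref{smooth} on $X_{c}$ to
\[A'=\sum_{a}Z_{a}+\sum_{i=1}^{\nu}Y_{i}-\sum_{b}R_{b}-MP_{\infty},\]
where the $Y_{i}$ are additional general points. Denote the corresponding determinant by $\mathcal{W}'$ and the characteristic by $\eta'$. Let $Y_{i}$ go around $a_{g+i}$. Then $\mathcal{W}'$ does not change. The factor $[A']$ changes its sign, since it is $(\mathrm{d}x^{+}/\omega)^{1/2}$ times a function whose limit is holomorphic and non-zero at $N_{i}^{+}$. So $\theta[\eta']$ changes its sign as well, which means that the last $\nu$ entries in the upper row of $\eta'$ are odd. Let $\eta$ consist of the first $g$ columns of $\eta'$.

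The dominant terms of the series $\theta[\eta']$ are therefore those in which the last $\nu$ coordinates of $\mu$ are $\sigma_{i}/2$ with $\sigma_{i}=\pm1$, and the other terms add up to $o(|c|^{\nu/8})$. Substituting the limits above gives
\[(-c)^{-\nu/8}\,\theta[\eta']\big(u(A')\big)[A']\longrightarrow\mathcal{S}:=\sum_{\sigma\in\{\pm1\}^{\nu}}\Psi\Big(A'+\sum_{i}\tfrac{\sigma_{i}}{2}(N_{i}^{+}-N_{i}^{-})\Big),\]
where the summands are taken on $X$, each with some determination of the radicals. Since $\mathcal{W}'\neq0$ at general points of $X$, this and Equation \eqref{kappalim} show that the limit $\Phi(F)$ exists, and that
\[\mathcal{S}^{8}=\Phi(F)\,\kappa^{8}\,\mathcal{W}'^{8}\prod_{i}r_{i}^{-4}.\]
Now let $Y_{i} \to N_{i}^{+}$ for every $i$, so that $\mathcal{W}'\to\pm\mathcal{W}$. The summand of $\mathcal{S}$ indexed by $\sigma$ contains the factor $(x^{+})^{\sigma_{i}/2}$ from $E(Y_{i},N_{i}^{+})$, and the factor $(\mathrm{d}x^{+}/\omega)^{1/2}\sim(x^{+}/r_{i})^{1/2}$ from the normalized coordinate at $Y_{i}$. Only $\sigma=(-1,\ldots,-1)$ survives, and its limit is $\Psi(A)\prod_{i}r_{i}^{-1/2}$. This gives the asserted equality. We have $\Phi(F)\neq0$ because $\Psi(A)$ does not vanish identically when $m \geq g$.

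To identify $\eta$, take $k=0$, $m=2g$, and $\Xi=\sum_{a}Z_{a}$ with distinct points $Z_{a}$. Then $\mathcal{W}=0$ precisely when $(M+p-1)P_{\infty}-\mathcal{N}-\Xi$ is equivalent to a positive divisor. This divisor is $\mathrm{div}(\omega)-\Xi+(m-g+1)P_{\infty}$, so by Riemann--Roch and the Riemann Vanishing Theorem the condition is $\theta\big(u(\Xi)+K\big)=0$. As $u(\Xi)$ is an arbitrary point of $J(X)$, the translates of the theta divisor by $K$ and by $\eta+\frac{1}{2}u(\mathcal{N})$ coincide. These two points of $J(X)$ are therefore equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{addition}]
We have to show that $\Phi=1$, and we first show that it is constant. On a bounded open subset of the space of coefficients $c_{ij}$, the two integrals
\[\frac{1}{2\pi\imath}\oint_{|c|=\varrho}\Phi(F-c)^{\pm1}\frac{\mathrm{d}c}{c}\]
are holomorphic in $F$ when $\varrho$ is large. If all the critical points of $F$ are non-degenerate, then $\Phi(F-c)^{\pm1}$ is entire in $c$ by Lemmas \ref{smooth} and \ref{nodal}, and the integrals equal $\Phi(F)^{\pm1}$. Such $F$ are dense, as one sees by adding a general linear form. Hence $\Phi$ extends to an entire function of the $c_{ij}$ without zeros.

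Replacing $F$ by $F^{\lambda}=\lambda^{ns}F(\lambda^{-n}z,\lambda^{-s}w)$ gives an isomorphic curve, and multiplies $\omega$, $t$, the $\phi_{l}$, and $\Delta$ by fixed powers of $\lambda$. Thus $\Phi(F^{\lambda})=\lambda^{d}\Phi(F)$ for some integer $d$. As $\lambda\to0$, the left hand side tends to $\Phi(w^{n}-z^{s})\neq0$. So $d=0$, and $\Phi$ is constant.

\smallskip

We evaluate the constant on a rational curve. Let $\mathcal{T}_{n}$ be the monic Chebyshev polynomial, with $\mathcal{T}_{n}(2\cos\varphi)=2\cos n\varphi$, and take $F=\mathcal{T}_{n}(w)-\mathcal{T}_{s}(z)$. Its critical points are $(2\cos\alpha,2\cos\beta)$, where $\alpha=\frac{i\pi}{s}$ and $\beta=\frac{j\pi}{n}$ with $0<i<s$ and $0<j<n$. At such a point $F_{zw}=0$ and
\[F=2(-1)^{j}-2(-1)^{i},\qquad F_{zz}=\frac{(-1)^{i}s^{2}}{2\sin^{2}\alpha},\qquad F_{ww}=-\frac{(-1)^{j}n^{2}}{2\sin^{2}\beta}.\]
The nodes are the points with $i \equiv j\pmod{2}$. One of the reflections $i \mapsto s-i$ and $j \mapsto n-j$ interchanges them with the other critical points, so that $\nu=p$ and $g=0$. The same reflection and the identity $\prod_{i=1}^{s-1}2\sin\frac{i\pi}{s}=s$ yield
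\[\Sigma:=\prod_{\mathrm{nodes}}(4\sin\alpha\sin\beta)^{2}=n^{s-1}s^{n-1},\qquad H:=\prod_{\mathrm{nodes}}(-F_{zz}F_{ww})=\frac{(2ns)^{2p}}{\Sigma}.\]

We apply Lemma \ref{nodal} with $m=k=0$, so that $\det C=\mathcal{W}/H$. The monomials $\phi_{1},\ldots,\phi_{p}$ are the $z^{a-1}w^{b-1}$ with $a,b\geq1$ and $na+sb<ns$. A unitriangular change of basis replaces them by $\frac{\sin a\alpha\sin b\beta}{\sin\alpha\sin\beta}$. The vectors $(4\sin a\alpha\sin b\beta)$, indexed by the nodes, are orthogonal and have squared length $2ns$. To see this, sum over all $(i,j)$ with the weight $\frac{1+(-1)^{i+j}}{2}$, and use the orthogonality of the discrete sines. The part containing $(-1)^{i+j}$ pairs $(a,b)$ only with $(s-a,n-b)$, which is out of range. Therefore
\[\mathcal{W}^{2}=(2ns)^{p}/\Sigma.\]

The curve is parametrized by $z=\mathcal{T}_{n}(y)$ and $w=\mathcal{T}_{s}(y)$. The points over the nodes are $y_{l}=2\cos\frac{l\pi}{ns}$, where $0<l<ns$ and $l$ is divisible by neither $n$ nor $s$. We have $\omega=\mathrm{d}y/\prod_{l}(y-y_{l})$, and comparing residues gives $\prod_{l<l'}(y_{l}-y_{l'})^{2}=H$. In the coordinate $y$ the prime form is $y-y'$, and $E(y,P_{\infty})^{2}=-1$. Hence $[A]^{8}=H/J$, where $J$ is the product over the nodes of $\frac{\mathrm{d}x^{+}}{\mathrm{d}y}(N^{+})\frac{\mathrm{d}x^{-}}{\mathrm{d}y}(N^{-})$.

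Each factor of $J$ is the value of the Hessian form of $F$ on the velocity vectors of the two branches. These branches have opposite slopes, so the factor is $2F_{zz}\mathcal{T}_{n}'\big(y(N^{+})\big)\mathcal{T}_{n}'\big(y(N^{-})\big)$. We have $|\mathcal{T}_{n}'(y_{l})|=n\sin\alpha\big/\sin\frac{l\pi}{ns}$ and $\prod_{l}2\sin\frac{l\pi}{ns}=\frac{ns}{n \cdot s}=1$. Moreover, the $y_{l}$ form $p$ pairs $\pm y$, and $\mathcal{T}_{n}'(-y)=(-1)^{n-1}\mathcal{T}_{n}'(y)$. It follows that
\[J=(-1)^{p(n-1)}(2ns)^{2p}\prod_{\mathrm{nodes}}(-1)^{i}.\]
The non-zero critical values are $-4(-1)^{i}$, and the product of $(-1)^{i}$ over all the critical points is $(-1)^{ps}$. Since $p(n+s-1)$ is even and $n^{n(s-1)}s^{s(n-1)}=(ns)^{2p}\Sigma$, we get $J\Delta(F)=(2ns)^{4p}\Sigma$. Altogether,
\[\Phi=\frac{[A]^{8}}{\kappa^{8}\mathcal{W}^{8}}=\frac{H^{5}}{\mathcal{W}^{12}J\Delta(F)}=\frac{(2ns)^{10p}\Sigma^{-5}}{(2ns)^{6p}\Sigma^{-6}\cdot(2ns)^{4p}\Sigma}=1.\qedhere\]
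\end{proof}

\section{The Thomae Derivative Formula for Arbitrary Curves \label{General}}

We first pass from $\eta$ to the characteristic $e$. This eliminates the prime forms that involve the points of $\Xi$ and $\mathcal{N}$.

\begin{lem}
Let $\Xi\geq0$ be a divisor of any degree supported in $X'$. One can choose $\epsilon$ in Equation \eqref{Gamma}, with $\epsilon^{8}$ a multiplier of $h$, such that every divisor $B=\sum_{P}\beta_{P}P$ of degree 0 satisfies
\[\frac{\Gamma}{\kappa}\Psi(A_{\Xi}+B)\doteq\theta[e]\big(u(B)\big)\,[B]\prod_{P}\ell_{P}^{\beta_{P}/2}.\] \label{shift}
\end{lem}

\begin{proof}
Write $A_{\Xi}=\sum_{R}\alpha_{R}R$ and $u(A_{\Xi})=\frac{1}{2}(\tau\varepsilon_{0}+\delta_{0})$, with $\varepsilon_{0}$ and $\delta_{0}$ real. By Theorem \ref{addition} we may choose the representative $\big[{\varepsilon_{1} \atop \delta_{1}}\big]$ of $\eta$ such that $\varepsilon=\varepsilon_{0}+\varepsilon_{1}$ and $\delta=\delta_{0}+\delta_{1}$. This choice affects only the sign of $\theta[\eta]$. The function
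\[P\mapsto\mathbf{e}\big(-\varepsilon_{0}^{t}u(P)\big)\prod_{R}E(P,R)^{2\alpha_{R}}\]
has divisor $2A_{\Xi}$ and multipliers $\mathbf{e}(-\varepsilon_{j})$ and $\mathbf{e}(\delta_{j})$, so we may take it as $h$. Then $\ell_{P}$ is given by the same expression with the factor $R=P$ omitted. As $E$ is anti-symmetric and $\sum_{\{P,R\}}4\alpha_{P}\alpha_{R}=-2\sum_{P}\alpha_{P}^{2}\equiv\nu\pmod{2}$, we obtain, with $\zeta=u(B)$,
\[[A_{\Xi}]^{8}=\mathbf{e}(\varepsilon_{0}^{t}\tau\varepsilon_{0}+\varepsilon_{0}^{t}\delta_{0})L(\Xi),\qquad[A_{\Xi}+B]\doteq[A_{\Xi}][B]\,\mathbf{e}\big(\tfrac{\varepsilon_{0}^{t}\zeta}{2}\big)\prod_{P}\ell_{P}^{\beta_{P}/2}.\]
On the other hand, the definition of the theta series gives
\[\theta[\eta]\big(u(A_{\Xi})+\zeta\big)=\mathbf{e}\big(-\tfrac{\varepsilon_{0}^{t}\tau\varepsilon_{0}}{8}-\tfrac{\varepsilon_{0}^{t}\zeta}{2}-\tfrac{\varepsilon_{0}^{t}\delta}{4}\big)\theta[e](\zeta).\]
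In $\Psi(A_{\Xi}+B)^{8}$ the exponentials combine to $\mathbf{e}(\varepsilon_{0}^{t}\delta_{0}-2\varepsilon_{0}^{t}\delta)=\mathbf{e}(-\varepsilon^{t}\delta+\varepsilon_{1}^{t}\delta-\varepsilon^{t}\delta_{1})$. The assertion thus holds with $\epsilon^{8}=\mathbf{e}(\varepsilon^{t}\delta_{1}-\varepsilon_{1}^{t}\delta)$, which is a multiplier of $h$.
\end{proof}

Let $\Omega(P,R)=\mathrm{d}_{P}\mathrm{d}_{R}\log E(P,R)$ be the canonical bi-differential. Its only singularity is a double pole without residue on the diagonal, and its $a$-periods vanish. We collect the derivatives of order $k$ in the holomorphic form
\[\Theta(P_{1},\ldots,P_{k})=\sum_{j_{1},\ldots,j_{k}}\frac{\partial^{k}\theta[e]}{\partial\zeta_{j_{1}}\cdots\partial\zeta_{j_{k}}}(0)\,v_{j_{1}}(P_{1}) \cdots v_{j_{k}}(P_{k}).\]

\begin{prop}
Assume that $g\geq1$ and $m \geq g-1$. After multiplying $\epsilon$ by an eighth root of unity, we have for every $k\geq0$ the equality
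\[\Gamma\,\mathcal{D}_{\Xi}(P_{1},\ldots,P_{k})\prod_{a=1}^{k}\omega(P_{a})=\sum_{\mathcal{M}}\Theta\big((P_{c})_{c\not\in\bigcup\mathcal{M}}\big)\prod_{\{a,b\}\in\mathcal{M}}\Omega(P_{a},P_{b}).\]
Here $\mathcal{M}$ runs over the collections of disjoint pairs in $\{1,\ldots,k\}$, including the empty one. \label{wick}
\end{prop}

\begin{proof}
Assume first that $m \geq g$. In Equation \eqref{add} write $Z_{m+a}=P_{a}$, and let $Z_{1}+\ldots+Z_{m}$ tend to $\Xi$. Wherever several points merge, we first divide both sides by the Vandermonde determinant of their coordinates $x$. With $B=\sum_{a}(P_{a}-R_{a})$, the limit is
\begin{equation}
\Psi(A_{\Xi}+B)\doteq\kappa\,\mathcal{W}_{\Xi}. \label{confluent}
\end{equation}
Here $\mathcal{W}_{\Xi}$ is defined like $\mathcal{D}_{\Xi}$, but with the columns $G(\cdot,R_{b})$ in place of $G(\cdot,P_{b})$, so that no entry has to be replaced.

If $m=g-1$, apply Equation \eqref{confluent} to $\Xi+Q$, multiply by $t(Q)^{2p-1}$, and let $Q \to P_{\infty}$. On the left hand side this multiplier cancels the pole of $E(Q,P_{\infty})^{-p}(\mathrm{d}t/\omega)^{1/2}$. On the right hand side the row of $Q$ tends to $(0,\ldots,0,1,\ldots,1)$, by Equation \eqref{Gexp}. Hence Equation \eqref{confluent} holds in this case too.

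Now take each $P_{a}$ close to $R_{a}$. We have
\[[B]=\pm\prod_{a}E(P_{a},R_{a})^{-1}\cdot\exp\sum_{a<b}\int_{R_{a}}^{P_{a}}\!\!\int_{R_{b}}^{P_{b}}\Omega,\]
and Lemma \ref{shift} transforms Equation \eqref{confluent} into
\begin{equation}
\theta[e]\bigg(\sum_{a}\int_{R_{a}}^{P_{a}}v\bigg)\exp\sum_{a<b}\int_{R_{a}}^{P_{a}}\!\!\int_{R_{b}}^{P_{b}}\Omega=\epsilon_{k}\Gamma\,\mathcal{W}_{\Xi}\prod_{a}E(P_{a},R_{a})\sqrt{\frac{h(R_{a})}{h(P_{a})}}. \label{generating}
\end{equation}
The square roots are those close to 1, and $\epsilon_{k}$ is a constant eighth root of unity. By Equation \eqref{Gexp}, substituting $P_{k}=R_{k}$ produces the same identity for $k-1$, with the constant $\epsilon_{k}$. The left hand side does not vanish identically for $k \geq g$, so a single value of $\epsilon_{k}$ serves for all $k$. We absorb it into $\epsilon$.

Finally, fix the $R_{a}$, set $\xi_{a}=\int_{R_{a}}^{P_{a}}\omega$, and compare the coefficients of $\xi_{1}\cdots\xi_{k}$ in Equation \eqref{generating}. On the left hand side we get the sum over $\mathcal{M}$ at the points $R_{a}$, divided by $\prod_{a}\omega(R_{a})$. On the right hand side we move the factor
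\[E(P_{a},R_{a})\sqrt{h(R_{a})/h(P_{a})}=\xi_{a}-\tfrac{Dh}{2h}(R_{a})\xi_{a}^{2}+O(\xi_{a}^{3})\]
into the row of $P_{a}$, which is then holomorphic and is the only row depending on $\xi_{a}$. By Equation \eqref{Gexp}, its coefficient of $\xi_{a}$ is the corresponding row of $\mathcal{D}_{\Xi}(R_{1},\ldots,R_{k})$, including the diagonal entry. Renaming $R_{a}$ as $P_{a}$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The right hand side in Proposition \ref{wick} is holomorphic outside the diagonals. Integrate it over pairwise disjoint loops representing $a_{j_{1}},\ldots,a_{j_{k}}$. A term with $\mathcal{M}\neq\emptyset$ contributes 0, because $\Omega$ has neither residues nor $a$-periods. The term with $\mathcal{M}=\emptyset$ contributes the required derivative.
\end{proof}

For the first two orders at which $\theta[e]$ can be non-zero, only the periods in $C$ are needed, as in \cite{T} and \cite{EKZ}.

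\begin{cor}
(i) If $\theta[e]$ vanishes to order at least $k-1$ at 0, then $\mathcal{D}_{\Xi}$ can be written as $\sum\gamma_{l_{1} \ldots l_{k}}\phi_{l_{1}}(P_{1})\cdots\phi_{l_{k}}(P_{k})$ with all the $l_{a} \leq p$, and the derivative in Theorem \ref{main} equals $\Gamma\sum\gamma_{l_{1} \ldots l_{k}}C_{l_{1}j_{1}} \cdots C_{l_{k}j_{k}}$.

(ii) If $\Xi$ is a sum of $g-1$ distinct points $Q_{i} \in X'$, then
\[\frac{\partial\theta[e]}{\partial\zeta_{j}}(0)=(-1)^{p}\,\Gamma\det\big(\phi_{l}(N_{1}),\ldots,\phi_{l}(N_{\nu}),\phi_{l}(Q_{1}),\ldots,\phi_{l}(Q_{g-1}),C_{lj}\big)_{l=1}^{p}.\] \label{leading}
\end{cor}

\begin{proof}
In part (i) only the term with $\mathcal{M}=\emptyset$ remains in Proposition \ref{wick}, and every $v_{j}$ is a combination of $\phi_{1}\omega,\ldots,\phi_{p}\omega$. For part (ii), expand $\mathcal{D}_{\Xi}(P_{1})$ along its first row.
\end{proof}

If we allow multiple points, with their rows of derivatives, then Lemma \ref{model} shows that part (ii) applies to every point of the theta divisor of every curve. For an odd half-period, $h\omega$ is the holomorphic differential with divisor $2\Xi$, and we obtain Thomae's second formula without the hyper-elliptic assumption.

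\section{Non-Singular $Z_{n}$ Curves and Trigonal Curves \label{Cyclic}}

Let now $F=w^{n}-f(z)$, where $f(z)=\prod_{i=1}^{s}(z-\lambda_{i})$ has simple roots, so that $\nu=0$ and $g=p$. Let $Q_{i}$ be the branch point over $\lambda_{i}$, and take $\Xi=\sum_{i}d_{i}Q_{i}$ with arbitrary integers $0 \leq d_{i}<n$. This covers all the characteristics that come from divisors supported on the branch points. For $0 \leq j<n$ we define
\[\Pi_{j}(z)=\prod_{d_{i}>j}(z-\lambda_{i}),\quad o_{j}=sj+n\deg\Pi_{j}-m-g+1,\quad\beta_{ij}=\Big\{\frac{j-d_{i}}{n}\Big\}-\frac{n-1}{2n},\]
where the braces denote the fractional part. The numbers $\beta_{ij}$ are familiar from the Szeg\H{o} kernels of \cite{BR} and \cite{N1}.

The functions $z^{a-1}w^{j}\Pi_{j}(z)$ with $a\geq1$ form a basis for the ideal of $\Xi$ in the affine coordinate ring, and their pole orders $o_{j}+n(a-1)+m+g-1$ are distinct. Number the pairs $(j,a)$ by $l=1,2,\ldots$, according to increasing pole order, and set
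\[\rho_{l}=l-o_{j}-n(a-1).\]
By Riemann--Roch we have $\rho_{l}=0$ for large $l$, so that $\rho$ is a partition. For an $n$-tuple of partitions $\boldsymbol{\mu}=(\mu^{(0)},\ldots,\mu^{(n-1)})$, let $\rho+n\boldsymbol{\mu}$ be the sequence whose $l$th term is $\rho_{l}+n\mu^{(j)}_{a}$.

For $T=(T_{1},T_{2},\ldots)$, define $S_{r}(T)$ by $\sum_{r}S_{r}(T)y^{r}=\exp\sum_{r}T_{r}y^{r}$. The Schur function of a finitely supported sequence $\mu$ is $S_{\mu}=\det(S_{\mu_{a}-a+b})_{a,b}$. In the terminology of Chapter I of \cite{M}, $\rho$ is an $n$-core, and $S_{\rho+n\boldsymbol{\mu}}$ is, up to sign, the Schur function of the partition with $n$-core $\rho$ and $n$-quotient $\boldsymbol{\mu}$ (suitably ordered). Finally, we expand at $P_{\infty}$:
\[v=\sum_{r\geq1}U_{r}t^{r-1}\mathrm{d}t,\qquad\Omega=\bigg(\frac{1}{(t-t')^{2}}+\sum_{r,r'\geq1}\Omega_{rr'}t^{r-1}t'^{r'-1}\bigg)\mathrm{d}t\,\mathrm{d}t'.\]

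\begin{thm}
Set $Y^{(j)}_{r}=-\frac{1}{r}\sum_{i}\beta_{ij}\lambda_{i}^{r}$ and $\gamma(d)=\frac{n-1}{4}-\frac{d(n-d)}{2n}$. There is a root of unity $\tilde{\epsilon}$ such that with
\[\widetilde{\Gamma}=\tilde{\epsilon}\,n^{n(s-1)/8}\bigg(\frac{\det C}{(2\pi)^{g}}\bigg)^{1/2}\prod_{i<i'}(\lambda_{i}-\lambda_{i'})^{\gamma(|d_{i}-d_{i'}|)}\]
we have the equality of power series
\[\theta[e]\bigg(\sum_{r}T_{r}U_{r}\bigg)=\widetilde{\Gamma}\exp\bigg(-\frac{1}{2}\sum_{r,r'}\Omega_{rr'}T_{r}T_{r'}\bigg)\sum_{\boldsymbol{\mu}}S_{\rho+n\boldsymbol{\mu}}(T)\prod_{j=0}^{n-1}S_{\mu^{(j)}}(Y^{(j)}).\] \label{series}
\end{thm}

The vectors $U_{r}$ for which $r$ is a gap at $P_{\infty}$ form a basis of $\mathbb{C}^{g}$. Setting the other variables $T_{r}$ to 0 thus gives the full Taylor series of $\theta[e]$.

\begin{proof}
Take a large number $N$ of points $P_{b}$ near $P_{\infty}$, with coordinates $t_{b}$, and set $B=\sum_{b}P_{b}-NP_{\infty}$ and $T_{r}=\frac{1}{r}\sum_{b}t_{b}^{r}$. Then $u(B)=\sum_{r}T_{r}U_{r}$. We have $h=\prod_{i}(z-\lambda_{i})^{2d_{i}/n}$, and we choose the branch with $\ell_{P_{\infty}}=1$. Apply Theorem \ref{addition} with $k=0$ and with $m+N$ points, $m$ of which tend to $\Xi$ as in Equation \eqref{confluent}. Together with Lemma \ref{shift}, this gives
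\begin{equation}
\theta[e]\big(u(B)\big)\,[B]\prod_{b}h(P_{b})^{1/2}\doteq\Gamma\,\mathcal{W}, \label{slater}
\end{equation}
where $\mathcal{W}$ is the confluent determinant of $\phi_{1},\ldots,\phi_{m+N}$ at $\Xi+\sum_{b}P_{b}$.

We call the $m$ monomials $z^{a}w^{j}$ with $a<\deg\Pi_{j}$ \emph{low}. A unitriangular change of basis replaces the other $N$ monomials by the first $N$ functions $\chi_{l}=z^{a-1}w^{j}\Pi_{j}(z)$, which vanish on $\Xi$. Hence $\mathcal{W}=\pm\mathcal{W}_{0}\det\big(\chi_{l}(P_{b})\big)$, where $\mathcal{W}_{0}$ is the confluent determinant of the low monomials at $\Xi$. At $Q_{i}$ we have $w \sim f'(\lambda_{i})x$ and $z-\lambda_{i} \sim f'(\lambda_{i})^{n-1}x^{n}$. The matrix of $\mathcal{W}_{0}$ is therefore block triangular, with one Vandermonde block for each $j$, and up to roots of unity we get
\begin{align*}
\mathcal{W}_{0}&=\prod_{i}f'(\lambda_{i})^{d_{i}(d_{i}-1)/2}\prod_{i<i'}(\lambda_{i}-\lambda_{i'})^{\min(d_{i},d_{i'})}, \\ L(\Xi)^{1/8}&=\prod_{i}f'(\lambda_{i})^{(n-1)d_{i}^{2}/2n}\prod_{i<i'}(\lambda_{i}-\lambda_{i'})^{d_{i}d_{i'}/n}, \\ \Delta(F)^{1/8}&=n^{n(s-1)/8}\prod_{i<i'}(\lambda_{i}-\lambda_{i'})^{(n-1)/4}.
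\end{align*}
The total exponent of $\lambda_{i}-\lambda_{i'}$ in $\Gamma\mathcal{W}_{0}$ is $\frac{n-1}{4}+\frac{(d_{i}-d_{i'})^{2}}{2n}-\frac{|d_{i}-d_{i'}|}{2}$. Hence $\Gamma\mathcal{W}_{0}$ has the form asserted for $\widetilde{\Gamma}$.

We now use the coordinate $t$ at the points $P_{b}$, which moves a factor $(\omega/\mathrm{d}t)^{1/2}$ for each of them to the right hand side of Equation \eqref{slater}. The function $\log\frac{E(t,t')}{t-t'}$ is symmetric and vanishes on the diagonal, and its mixed derivative is the regular part of $\Omega$. It therefore equals $-\frac{1}{2}\sum_{r,r'}\frac{\Omega_{rr'}}{rr'}(t^{r}-t'^{r})(t^{r'}-t'^{r'})$, so that in this coordinate
\[[B]=\pm\prod_{b<b'}(t_{b}-t_{b'})\prod_{b}t_{b}^{-N}\cdot\exp\bigg(\frac{1}{2}\sum_{r,r'}\Omega_{rr'}T_{r}T_{r'}\bigg).\]
From $w=t^{-s}\prod_{i}(1-\lambda_{i}t^{n})^{1/n}$ we also obtain
\[\psi_{l}(t):=t^{N}\chi_{l}\sqrt{\frac{-\omega}{h\,\mathrm{d}t}}=t^{N-l+\rho_{l}}\prod_{i}(1-\lambda_{i}t^{n})^{\beta_{ij}}=\sum_{r\geq0}S_{r}(Y^{(j)})\,t^{N-l+\rho_{l}+nr}.\]
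Thus the product of $\theta[e]\big(u(B)\big)$ and the last exponential equals, up to an eighth root of unity, $\Gamma\mathcal{W}_{0}\det\big(\psi_{l}(t_{b})\big)\big/\prod_{b<b'}(t_{b}-t_{b'})$.

We expand this determinant by the Cauchy--Binet formula. Functions $\psi_{l}$ with different indices $j$ involve exponents from different classes modulo $n$, so every minor of their coefficient matrix factors over $j$. In the class of $j$, a choice of distinct exponents has the form $N-o_{j}+n(\mu^{(j)}_{a}-a+1)$, $a=1,2,\ldots$, for a partition $\mu^{(j)}$. The corresponding minor is $\det\big(S_{\mu^{(j)}_{a}-a+a'}(Y^{(j)})\big)=S_{\mu^{(j)}}(Y^{(j)})$. The alternant of all the chosen exponents, divided by the Vandermonde determinant, is $S_{\rho+n\boldsymbol{\mu}}(T)$ by the Jacobi--Trudi identity (Section I.3 of \cite{M}).

Give $T_{r}$ the weight $r$. Since $T_{1},\ldots,T_{N}$ are algebraically independent, we obtain the asserted equality up to any given weight once $N$ is large. The root of unity does not depend on $N$, as it is determined by the term $S_{\rho}(T)$ of lowest weight.
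\end{proof}

For example, take $(n,s)=(2,3)$, $\Xi=0$, and $4f(z)=4z^{3}-g_{2}z-g_{3}$. At $T=(T_{1},0,0,\ldots)$ the sum over $\boldsymbol{\mu}$ begins with $T_{1}-\frac{g_{2}}{240}T_{1}^{5}$, as the Weierstrass $\sigma$-function does.

\smallskip

We conclude with the curves of \cite{EKZ}, where $n=3$, $s=3q-1$, and $g=3q-2$ with $q\geq2$. Their period matrix is $3C$, up to the order of the rows. We have $\gamma(0)=\frac{1}{2}$ and $\gamma(1)=\gamma(2)=\frac{1}{6}$, so that
\[\widetilde{\Gamma}=\tilde{\epsilon}\,\alpha\sqrt{\det(3C)}\prod_{\substack{i<i' \\ d_{i}=d_{i'}}}(\lambda_{i}-\lambda_{i'})^{1/2}\prod_{\substack{i<i' \\ d_{i} \neq d_{i'}}}(\lambda_{i}-\lambda_{i'})^{1/6},\qquad\alpha=\frac{1}{3^{g/8}(2\pi)^{g/2}}.\]
Put $f_{d}(z)=\prod_{d_{i}=d}(z-\lambda_{i})$, write $P_{a}=(z_{a},w_{a})$, and denote the B\'{e}zoutian of two polynomials by
\[\mathrm{Bez}(\varphi,\psi)=\frac{\varphi(z_{1})\psi(z_{2})-\psi(z_{1})\varphi(z_{2})}{z_{1}-z_{2}}.\]
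The two types of characteristics considered in \cite{EKZ} are those in the next result.

\begin{cor}
(i) If $\deg f_{1}=\deg f_{2}=q-1$, then for a suitable root of unity $\tilde{\epsilon}$ we have
\[\Theta(P)=\frac{\widetilde{\Gamma}}{3}\,\frac{f_{1}(z)f_{2}(z)\mathrm{d}z}{w^{2}},\qquad\Theta(P_{1},P_{2})=\frac{\widetilde{\Gamma}}{9}\,\mathrm{Bez}(f_{1},f_{2})\frac{\mathrm{d}z_{1}\mathrm{d}z_{2}}{w_{1}w_{2}}.\]

(ii) If $\deg f_{1}=q+1$ and $\deg f_{2}=q-2$, then for a suitable root of unity $\tilde{\epsilon}$ we have
\[\Theta(P)=\frac{\widetilde{\Gamma}}{3}\,\frac{f_{2}(z)\mathrm{d}z}{w},\qquad\Theta(P_{1},P_{2})=\frac{\widetilde{\Gamma}}{9}\,f_{2}(z_{1})f_{2}(z_{2})\mathrm{Bez}(f_{0},f_{1})\frac{\mathrm{d}z_{1}\mathrm{d}z_{2}}{w_{1}^{2}w_{2}^{2}}.\] \label{trigonal}
\end{cor}

\begin{proof}
In both cases $m=g-1$ and $\theta[e](0)=0$, so for $k\leq2$ only $\mathcal{M}=\emptyset$ contributes in Proposition \ref{wick}. All but one of the monomials $\phi_{1},\ldots,\phi_{g}$ are low. Column operations replace the remaining one by $\chi=f_{1}f_{2}$ in case (i), and by $\chi=wf_{2}$ in case (ii). Adding combinations of the low monomials also replaces $G(P,R)$ by
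\[\widetilde{G}(P,R)=\frac{1}{z(P)-z(R)}\sum_{j=0}^{2}w(P)^{j}w(R)^{2-j}\frac{\Pi_{j}\big(z(P)\big)}{\Pi_{j}\big(z(R)\big)},\]
which vanishes on $\Xi$ as a function of $P$. This adds $w^{2}\sum_{j}\Pi_{j}'/\Pi_{j}=\frac{Dh}{2h}$ to the diagonal entries, which thus become 0. Factoring out $\mathcal{W}_{0}$ leaves determinants of sizes 2 and 3, and with a common sign we get
\[\mathcal{D}_{\Xi}(P)=\pm\mathcal{W}_{0}\chi(P),\qquad\mathcal{D}_{\Xi}(P_{1},P_{2})=\mp\mathcal{W}_{0}\big(\chi(P_{2})\widetilde{G}(P_{1},P_{2})+\chi(P_{1})\widetilde{G}(P_{2},P_{1})\big).\]
Now $(z_{1}-z_{2})\chi(P_{2})\widetilde{G}(P_{1},P_{2})$ is the sum of the symmetric expression $w_{2}^{2}\chi(P_{1})+w_{1}^{2}\chi(P_{2})$ and one more term. That term is $w_{1}w_{2}f_{2}(z_{1})f_{1}(z_{2})$ in case (i), and $f_{2}(z_{1})f_{2}(z_{2})f_{1}(z_{1})f_{0}(z_{2})$ in case (ii). The symmetric expression cancels in $\mathcal{D}_{\Xi}(P_{1},P_{2})$, and the other term produces the B\'{e}zoutian. It remains to recall that $\omega=\mathrm{d}z/3w^{2}$, and that $\Gamma\mathcal{W}_{0}$ was evaluated in the proof of Theorem \ref{series}.
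\end{proof}

\begin{rmk}
The $a$-periods of the two formulae for $\Theta(P)$ give Theorem 3.7 and Corollary 3.9 of \cite{EKZ}, the latter being equivalent to Theorem 3.8 there. However, for the second type we obtain the coefficient $\frac{\alpha}{3}$, where \cite{EKZ} has $\frac{2\alpha}{3}$. The extra factor arises in the proof of Theorem 3.8 there, where the product $tt'$ of the coordinates of two points near one branch point is replaced by $t^{2}$. In terms of $t+t'$ and $\beta=\frac{(t-t')^{2}}{2}$ we have $tt'=\frac{(t+t')^{2}}{4}-\frac{\beta}{2}$, so the required derivative with respect to $\beta$ is $-\frac{1}{2}$ rather than 1.
\end{rmk}

\end{document}
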